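\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\phi\varphi
\def\inv{^{-1}}
\def\O{\mathcal{O}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\PSL{\mathsf{PSL}_2(\Z)}
\def\calG{\mathcal{G}}
\def\calM{\mathcal{M}}

\title{Switchings and generic properties of subgroups\\ of the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bassino, Nicaud and Weil proved that a random size $n$ subgroup of the modular group $\PSL$ is almost malnormal or non-parabolic with probability $\O(n^{-\alpha})$, for every $\alpha<\frac16$. Both facts follow from their theorem on the existence of short cycles of a certain kind in the Stallings graph of the subgroup.

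We give a short and elementary proof of this theorem, which also covers $\alpha=\frac16$. One double counting argument replaces the silhouette construction and the inclusion-exclusion estimates of the original proof.
\end{abstract}

\section{Introduction}

Every finitely generated subgroup $H$ of the modular group $\PSL=\langle a,b\mid a^2=b^3=1\rangle$ is described by a finite rooted graph, its \emph{Stallings graph} \cite{Stallings,KMW}. The number of vertices of this graph is called the \emph{size} of $H$, and a \emph{random size $n$ subgroup} is a uniformly chosen element of the finite set of subgroups of size $n$.

Bassino, Nicaud and Weil \cite[Section 6]{BNW20} established the following results, for each $0<\alpha<\frac16$.
\begin{itemize}
\item[(A)] With probability $1-\O(n^{-\alpha})$, the Stallings graph of a random size $n$ subgroup has an $ab$-cycle whose size lies between $2$ and $n^\alpha$.
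\item[(B)] A random size $n$ subgroup is non-parabolic, or almost malnormal, with probability $\O(n^{-\alpha})$.
\end{itemize}
Here an $ab$-cycle is a cycle of the partial map that $ab$ induces on the vertices. A subgroup $H$ is \emph{non-parabolic} if no conjugate of a non-trivial power of $ab$ lies in $H$. It is \emph{almost malnormal} if $H\cap x\inv Hx$ is finite whenever $x\notin H$. The difficulty lies in (A), of which (B) is a quick consequence. The purpose of this paper is to give a simpler proof of (A), and hence of (B). The enumeration and sampling results of \cite{BNW20}, which later became a separate article \cite{BNW24}, are not discussed here.

The proof in \cite{BNW20} reduces a Stallings graph, by a rewriting system, to a regular graph called its \emph{silhouette}. It shows that this reduction preserves the uniform distribution, and it controls the size of the silhouette by the large deviations theorems of \cite{BNW21}. Short cycles are then found in the silhouette by a truncated inclusion-exclusion, which requires counting families of overlapping cycles, and they are finally lifted to the original graph. The later version \cite{BNW25} also goes through silhouettes.

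We use none of these steps. Let $M$ be the largest allowed size of a cycle, and consider a graph with no $ab$-cycle of size in $[2,M]$. Follow $ab$ for $j\le M$ steps from a fixed vertex, and reconnect the $a$-edges so that $ab$ permutes the $j$ visited vertices among themselves, without a fixpoint. There are at least $j!/3$ ways to do this, and at most $j!$ ways to undo it. Moreover, $j$ can be read off the new graph, as the number of vertices that lie on short cycles. Different values of $j$ therefore produce different graphs, and the graphs we started from form a proportion $\O(1/M)$ of the total. One only has to check that the operation is usually possible and creates no other short cycle, and a union bound suffices for that.

Let us indicate where the ingredients come from. The graph model, and the idea of deducing (B) from (A), are those of \cite{BNW21,BNW20}. Comparing sets of matchings by reconnecting edges is the switching method of McKay and Wormald \cite{MW}, and revealing a matching along a path is standard in the study of random maps, see for instance \cite{BCP}. Trading the orderings of a set for its permutations is the idea behind Foata's fundamental transformation \cite[Section 1.3]{Stanley}. For a uniform permutation, the bound $\O(1/M)$ on the probability of having no short cycle is well known, see Granville \cite{Granville} and Eberhard, Ford and Green \cite{EFG}. When $a$ and $b$ act as fixpoint-free permutations, Gamburd \cite{Gamburd} and Chmutov and Pittel \cite{CP} obtained much more precise information on the distribution of $ab$, using estimates on the characters of the symmetric group. We do not rely on any of these results: the only thing we quote is the description of subgroups by their Stallings graphs.

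Section~\ref{sec: prelim} recalls this description. Section~\ref{sec: structures} gives direct proofs of two auxiliary estimates. The main theorem and its consequences are proved in Section~\ref{sec: generic}, with the switching argument in Section~\ref{sec: switching}.

\section{Preliminaries}\label{sec: prelim}

An \emph{$a$-structure} on $[n]=\{1,\dots,n\}$ is a graph with vertex set $[n]$, each of whose components is a vertex with an $a$-loop or a pair of vertices joined by an undirected $a$-edge. A \emph{$b$-structure} on $[n]$ is a graph each of whose components is a vertex with a $b$-loop, a pair of vertices joined by one directed $b$-edge (an \emph{isolated $b$-edge}), or a directed cycle of three $b$-edges (a \emph{$b$-triangle}). We refer to these components as \emph{blocks}. As in \cite{BNW20}, $\ell_2$, $\ell_3$ and $k_3$ are the numbers of $a$-loops, $b$-loops and isolated $b$-edges.

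Let $n\ge2$. A labeled \emph{$\PSL$-cyclically reduced graph} of size $n$ is a connected graph which is the union of an $a$-structure and a $b$-structure on $[n]$. A labeled \emph{$\PSL$-reduced graph} is a rooted graph obtained from a cyclically reduced one, either by choosing a root, or by deleting one loop and taking its vertex as the root. Each reduced graph arises in exactly one way, since a deleted loop can be restored. Random graphs of either kind are drawn uniformly among the labeled graphs of size $n$.

We use the following standard facts, see \cite[Sections 2 and 3.1]{BNW21}. The Stallings graph $\Gamma(H)$ is a subgraph of the coset graph of $H$, rooted at $H$. That is, its vertices are cosets $Hg$, and an edge labeled $c\in\{a,b\}$ leads from $Hg$ to $Hgc$. The map $H\mapsto\Gamma(H)$ is a bijection from the subgroups of size $n$ to the isomorphism classes of $\PSL$-reduced graphs of size $n$, and each class contains exactly $n!$ labeled graphs.

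A random size $n$ subgroup thus corresponds to a random $\PSL$-reduced graph. A subgroup is called \emph{cyclically reduced} if its Stallings graph is. Since a labeled cyclically reduced graph has $n$ possible roots, a random such subgroup corresponds to a random $\PSL$-cyclically reduced graph.

In all these graphs, reading $ab$ defines a partial injection on the vertex set. An \emph{$ab$-cycle of size $m$} is a cycle of this injection with $m$ elements. We call it \emph{loop-free} if the corresponding closed path, labeled $(ab)^m$, uses no $a$-loop and no $b$-loop.

\section{Random $a$- and $b$-structures}\label{sec: structures}

A \emph{random pair} is the union of a uniform $a$-structure and an independent uniform $b$-structure on $[n]$. Conditioned on being connected, it is a random $\PSL$-cyclically reduced graph. The two lemmas below are weak forms of results obtained in \cite{BNW21} by analytic combinatorics.

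To treat both structures at once, let $r$ be the largest possible size of a block: $r=2$ for the $a$-structure and $r=3$ for the $b$-structure. For $1\le s<r$, let $X_{r,s}$ be the number of blocks of size $s$. Thus $X_{2,1}=\ell_2$, $X_{3,1}=\ell_3$ and $X_{3,2}=k_3$.

\begin{lemma}\label{lm: small blocks}
In a random pair, $\E(X_{r,s})\le n^{s/r}+2$.
\end{lemma}

\begin{proof}
A block of size $s<r$ amounts to an ordered list of $s$ vertices. Given a structure and a sequence of $r$ distinct blocks of size $s$, write these blocks as the rows of an $r\times s$ array, and replace them by the $s$ columns, each read downwards as an $r$-cycle. The new structure and the first row determine the array, and hence the initial data. There are at most $n^s$ first rows, so $X=X_{r,s}$ satisfies
$$\E\big(X(X-1)\cdots(X-r+1)\big)\le n^s.$$
The product is at least $\max(X-r+1,0)^r$, and Jensen's inequality gives $\E(X)\le n^{s/r}+r-1$.
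\end{proof}

The next proof is a first moment computation, of the kind used in \cite[Section 4]{CP}.

\begin{lemma}\label{lm: connected}
For $n$ large enough, a random pair is connected with probability at least $\frac13$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm: small blocks} and Markov's inequality, the three bounds $X_{r,s}\le5n^{s/r}$ hold together with probability at least $\frac25-o(1)$. Condition on any values of the $X_{r,s}$ within these bounds. The two structures remain independent, and their distributions remain invariant under relabeling. It suffices to show that the pair is now disconnected with probability $o(1)$, uniformly in these values.

Let $1\le m\le n/2$, $p=m/n$, $q=1-p$ and $W=p^mq^{n-m}$. Let $U_r$ be the number of $m$-element sets which are unions of blocks of the structure corresponding to $r$. This number is fixed by the conditioning. Each such set contributes a term $W^{1/r}$ to the expansion of the following product over the blocks $B$, in which blocks of size $r$ give a factor $p+q=1$:
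$$U_r\,W^{1/r}\ \le\ \prod_B\big(p^{|B|/r}+q^{|B|/r}\big)\ \le\ \exp\Big(\sum_{s<r}X_{r,s}\,p^{s/r}\Big)\ \le\ \exp\Big(5\sum_{s<r}m^{s/r}\Big).$$
By symmetry, a given $m$-element set is a union of blocks with probability $U_r/\binom nm$. By Stirling's formula, $\binom nmW\ge1/(C\sqrt m)$ for an absolute constant $C$. The expected number of $m$-element sets which are unions of blocks in both structures is therefore
$$\frac{U_2U_3}{\binom nm}\ \le\ \frac{W^{1/6}\,e^{15m^{2/3}}}{\binom nmW}\ \le\ C\sqrt m\,\Big(\frac mn\Big)^{m/6}e^{15m^{2/3}}.$$
A disconnected pair has such a set for some $m\le n/2$. The last expression tends to $0$ for each fixed $m$, and it is at most the summable quantity $C\sqrt m\,2^{-m/6}e^{15m^{2/3}}$. By dominated convergence, its sum over $m\le n/2$ tends to $0$.
\end{proof}

\section{Generic properties of subgroups of $\PSL$}\label{sec: generic}

\subsection{Short $ab$-cycles in Stallings graphs}

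Statement (A), which is \cite[Theorem 6.1]{BNW20}, is contained in the following theorem.

\begin{theorem}\label{thm: main}
Let $0<\alpha\le\frac16$. The probability that a random $\PSL$-reduced (resp. $\PSL$-cyclically reduced) graph of size $n$ has no $ab$-cycle of size in $[2,n^\alpha]$ is $\O(n^{-\alpha})$.
\end{theorem}

We derive it from a statement on perfect matchings, which is proved in Section~\ref{sec: switching}.

\begin{proposition}\label{prop: matching}
Let $V$ be a set of even cardinality $N\ge2$, with disjoint $b$-triangles covering all but $d$ of its elements. Add $a$-edges according to a uniformly random perfect matching of $V$. For every integer $M\ge2$, the probability that there is no $ab$-cycle of size in $[2,M]$ is
$$\O\left(\frac1M+\frac{M^4+Md}{N}\right),$$
with an absolute implied constant.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $M=\lfloor n^\alpha\rfloor$, with $n$ large. Call a graph \emph{bad} if it has no loop-free $ab$-cycle of size in $[2,M]$.

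Consider first a random pair, and condition on its $b$-structure and on its set of $a$-loops. The other $a$-edges form a uniform perfect matching of the set $V$ of vertices without an $a$-loop. Keep only those $b$-edges that belong to $b$-triangles contained in $V$. At most $D=3\ell_2+\ell_3+2k_3$ vertices lie outside these triangles, so $d\le D$ and $N\ge n-D$ in the notation of Proposition~\ref{prop: matching}. The cycles provided by that proposition are loop-free $ab$-cycles of the pair. If $D\le n/2$, the conditional probability that the pair is bad is therefore
$$\O\left(\frac1M+\frac{M^4+MD}{n}\right).$$
This bound holds trivially if $D>n/2$. By Lemma~\ref{lm: small blocks} we have $\E(D)=\O(n^{2/3})$, so a random pair is bad with probability
$$\O\left(\frac1M+\frac{M^4}n+\frac{M}{n^{1/3}}\right)=\O\left(\frac1M\right),$$
since $M\le n^{1/6}$.

By Lemma~\ref{lm: connected}, conditioning on connectedness multiplies this probability by at most $3$. This settles the cyclically reduced case. Finally, each cyclically reduced graph gives rise to $n+\ell_2+\ell_3$ reduced graphs, all with the same loop-free $ab$-cycles. This number lies between $n$ and $3n$, so passing to reduced graphs costs at most another factor $3$.
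\end{proof}

\subsection{Negligibility of non-parabolicity and almost malnormality}

We now obtain Statement (B), that is, \cite[Corollary 6.2 and Theorem 6.4]{BNW20}.

\begin{corollary}
The probability that a random size $n$ subgroup (resp. cyclically reduced subgroup) of $\PSL$ is non-parabolic or almost malnormal is $\O(n^{-1/6})$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm: main}, with probability $1-\O(n^{-1/6})$, some vertex $Hg$ of $\Gamma(H)$ lies on an $ab$-cycle of size $m\ge2$. The element $x=g(ab)g\inv$ then satisfies $x\notin H$ and $x^m\in H$. So $H$ contains the parabolic element $x^m$. This element has infinite order and commutes with $x$, so $H\cap x\inv Hx$ is infinite.
\end{proof}

\subsection{Switching a matching: proof of Proposition~\ref{prop: matching}}\label{sec: switching}

Fix a vertex $v_0\in V$. We may assume that $v_0$ lies on no triangle: erasing a triangle creates no $ab$-cycle and adds $3$ to $d$, which does not affect the bound. We may also assume that $N\ge5M^2$, since the bound is trivial otherwise.

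Let $\beta$ map each vertex of a triangle to its successor on that triangle. We view a perfect matching $\sigma$ as an involution of $V$, and we let $\phi=\beta\circ\sigma$. This partial injection is defined at $v$ exactly when $\sigma(v)$ lies on a triangle, and its cycles are the $ab$-cycles. A cycle is \emph{short} if its size is in $[2,M]$.

Say that $\sigma$ is \emph{good} if it satisfies the following two conditions, see Figure~\ref{fig: switching}.
\begin{itemize}
\item[(G1)] The vertices $v_i=\phi^i(v_0)$, for $1\le i\le M+1$, are defined and lie on distinct triangles $T_1,\dots,T_{M+1}$. We then write $T_i=(u_i,v_i,w_i)$ in cyclic order, so that $\sigma$ matches $v_{i-1}$ with $u_i$.
\item[(G2)] For $1\le i\le M$ and $1\le t<M$, the vertex $\phi^t(w_i)$ is undefined or lies outside $T_1,\dots,T_{M+1}$.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={inner sep=1.5pt,font=\small}]
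\foreach \row/\y in {A/0,B/-2.4}{
  \node (\row v0) at (0,\y) {$v_0$};
  \foreach \i in {1,2,3,4}{
    \node (\row u\i) at ({2.6*\i-1.3},\y) {$u_{\i}$};
    \node (\row v\i) at ({2.6*\i},\y) {$v_{\i}$};
    \node (\row w\i) at ({2.6*\i-0.65},{\y+1}) {$w_{\i}$};
    \draw[->] (\row u\i) -- (\row v\i);
    \draw[->] (\row v\i) -- (\row w\i);
    \draw[->] (\row w\i) -- (\row u\i);
    \draw[dotted,thick] (\row w\i) -- ++(0,0.6);
  }
  \draw[dotted,thick] (\row v4) -- ++(0.8,0);
}
\draw[very thick] (Av0)--(Au1) (Av1)--(Au2) (Av2)--(Au3) (Av3)--(Au4);
\draw[very thick] (Bv1)--(Bu2) (Bv2)--(Bu3);
\draw[very thick] (Bv3) to[bend left=18] (Bu1);
\draw[very thick] (Bv0) to[bend right=24] (Bu4);
\end{tikzpicture}
\caption{\small Top: a good matching $\sigma$. Bottom: the matching $\sigma'$ of Lemma~\ref{lm: switching}, for $j=3$ and $\rho=(1\,2\,3)$. Arrows are $b$-edges and thick lines are $a$-edges.}\label{fig: switching}
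\end{figure}

Proposition~\ref{prop: matching} follows by adding the bounds in the next two lemmas.

\begin{lemma}\label{lm: good}
A random perfect matching fails to be good with probability $\O\big((M^4+Md)/N\big)$.
\end{lemma}

\begin{proof}
Follow $\phi$ for $M+1$ steps from $v_0$, and then for $M-1$ steps from each of $w_1,\dots,w_M$, ending a walk early if $\phi$ is undefined. A step from $v$ reveals the edge $\{v,\sigma(v)\}$. Stop and declare failure as soon as $\sigma(v)$ lies on a triangle met before or, during the first walk, on no triangle. If there is no failure, then $\sigma$ is good.

Until failure, each step starts at a vertex $v$ which is on no revealed edge. Indeed, $v$ is either $v_0$, or a vertex of a new triangle just entered through another vertex, or some $w_i$, which no earlier step can have reached without failing. So $\sigma(v)$ is uniform among the other vertices not on a revealed edge. There are at most $M^2+1$ steps. At each of them there are at least $N-2M^2-1\ge N/2$ candidates for $\sigma(v)$, and at most $3M^2$ of these lie on triangles met before. The probability of failure is thus at most
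\[\frac{3M^2(M^2+1)+(M+1)d}{N/2}.\qedhere\]
\end{proof}

\begin{lemma}\label{lm: switching}
A random perfect matching is good and has no short cycle with probability at most $3/(M-1)$.
\end{lemma}

\begin{proof}
Let $\calG$ be the set of good matchings with no short cycle. For $2\le j\le M$, let $\calM_j$ be the set of matchings for which exactly $j$ vertices lie on short cycles. These $M-1$ sets are pairwise disjoint, so it is enough to show that $|\calM_j|\ge|\calG|/3$ for each $j$.

Let $\sigma\in\calG$ and let $\rho$ be a fixpoint-free permutation of $[j]$. We define a perfect matching $\sigma'$ by replacing the edges
$$\{v_0,u_1\},\ \{v_1,u_2\},\ \dots,\ \{v_j,u_{j+1}\}$$
of $\sigma$ with the edges
$$\{v_0,u_{j+1}\},\ \{v_1,u_{\rho(1)}\},\ \dots,\ \{v_j,u_{\rho(j)}\}.$$
Let $\phi'=\beta\circ\sigma'$. The maps $\phi$ and $\phi'$ agree outside $Y=\{v_0,\dots,v_j,u_1,\dots,u_{j+1}\}$. We claim that the vertices on short cycles of $\phi'$ are exactly $v_1,\dots,v_j$.
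\begin{itemize}
\item For $1\le i\le j$ we have $\phi'(v_i)=v_{\rho(i)}$, so $v_i$ is on a short cycle.
\item Since $v_0$ lies on no triangle, it is not in the image of $\phi'$, and $\phi'(u_{j+1})$ is undefined. So neither $v_0$ nor $u_{j+1}$ is on a cycle.
\item For $1\le i\le j$ we have $\phi'(u_{\rho(i)})=w_i$. By (G2), the vertices $w_i,\phi(w_i),\dots,\phi^{M-1}(w_i)$ avoid $Y$ as long as they are defined, so $\phi'$ follows the same trajectory from $w_i$. Thus $\phi'$ does not return to $u_{\rho(i)}$ within $M$ steps, and none of $u_1,\dots,u_j$ is on a short cycle.
\item A cycle of $\phi'$ which avoids $Y$ is a cycle of $\phi$, so it is not short.
\end{itemize}
This proves the claim, and in particular $\sigma'\in\calM_j$.

By the claim, $\sigma'$ determines the set $\{v_1,\dots,v_j\}$, which leaves at most $j!$ possibilities for the sequence $(v_1,\dots,v_j)$. Given this sequence, we recover $u_i=\beta\inv(v_i)$ for $i\le j$ and $u_{j+1}=\sigma'(v_0)$, and then $\rho$ and $\sigma$. So each element of $\calM_j$ comes from at most $j!$ pairs $(\sigma,\rho)$. On the other hand, the number of choices for $\rho$ is $j!\sum_{i=0}^j(-1)^i/i!$, which is at least $j!/3$ since $j\ge2$. Therefore $|\calG|\,j!/3\le|\calM_j|\,j!$, as required.
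\end{proof}

\begin{remark}
The statement on silhouette graphs in \cite[Proposition 6.3]{BNW20} concerns connected pairs with $\ell_2=\ell_3=k_3=0$. The proof of Lemma~\ref{lm: connected} shows that a pair with these values is connected with probability tending to $1$. The case $d=0$ of Proposition~\ref{prop: matching} therefore gives that statement as well, in the larger range $0<\alpha\le\frac15$.
\end{remark}

\end{document}
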